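\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\DeclarePairedDelimiter\norm\lVert\rVert
\DeclarePairedDelimiter\inp\langle\rangle
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}\renewcommand{\i}{\mathrm i}\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vA}{\mathcal A}\newcommand{\vB}{\mathcal B}\newcommand{\vD}{\mathcal D}
\newcommand{\vE}{\mathcal E}\newcommand{\vF}{\mathcal F}\newcommand{\vO}{\mathcal O}
\newcommand{\vQ}{\mathcal Q}
\newcommand{\loc}{\mathrm{loc}}\newcommand{\Cc}{C_{\mathrm c}^\infty}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
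\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Stationary scattering theory for $N$-body Stark operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the stationary scattering theory of $N$ particles in a constant
electric field. Coulomb singularities and long-range tails are allowed, so
atoms and molecules are covered. At every real energy the stationary wave
operators exist and are complete. The scattering matrix is unitary, is strongly
continuous in the energy, and relates the incoming and outgoing data of all
generalized eigenfunctions of minimal growth. As an application, for three or
more particles with generic charges and regular short-range interactions, the
scattering matrix at one energy determines every pair potential. The proofs
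rest on $N$-body radiation condition bounds with an optimal range of weights.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns $N$ quantum particles in $\R^\nu$, with masses $m_j$ and
charges $q_j$, which interact by pair potentials and are subject to a constant
electric field $\mathbf E$. We remove the center of mass and equip
$X=\{(\mathbf x_1,\dots,\mathbf x_N)\,|\,\sum m_j\mathbf x_j=0\}$ with the inner
product $\sum m_j\mathbf x_j\cdot\mathbf x_j'$. The Hamiltonian on $L^2(X)$ is then
\begin{equation}\label{eq:particles}
H=H_0+\sum_{i<j}V_{ij}(\mathbf x_i-\mathbf x_j);\qquad
H_0=\tfrac12p^2-E\cdot x,\quad p=-\i\nabla,
\end{equation}
where $E=((q_j/m_j-\bar q)\mathbf E)_j$ and $\bar q=\sum q_j/\sum m_j$. We assume
$E\ne0$ and choose units such that $|E|=1$. Our hypothesis,
Condition~\ref{cond}, admits the Coulomb interactions in $\R^3$, with moving or
with fixed nuclei.

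We show that scattering for $H$ can be described completely at each single
energy $\lambda\in\R$, with no exceptional set. We construct the stationary wave
operators, prove their completeness, and parametrize all minimal generalized
eigenfunctions. The resulting scattering matrix $S(\lambda)$ carries a large
amount of information. For $N\geq3$, short-range potentials and generic charges,
it determines the full scattering operator of every two-body subsystem, and hence
the pair potentials if these are regular. Power decay suffices for this. In
contrast, without a field there are nonzero Schwartz potentials on $\R^2$ which
are invisible at a given energy \cite{GN}.

For one particle and short-range potentials the stationary theory is due to
Adachi, Itakura, Ito and Skibsted \cite{AIIS2}, see also \cite{AIIS1,IS}. That
paper is our starting point, and our statements are modelled on it. For $N$
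particles the \emph{time-dependent} theory is well developed. Absence of
eigenvalues and limiting absorption principles were studied in
\cite{Si,Ta,HMS1}, and propagation estimates in \cite{Ad}. Asymptotic completeness
was proved by Adachi and Tamura \cite{AT} and, including Coulomb singularities, by
Herbst, M{\o}ller and Skibsted \cite{HMS2}. Time-dependent completeness, however,
defines $S(\lambda)$ only for almost every $\lambda$. Without a field, stationary
completeness was obtained by Skibsted at almost all energies for long-range
potentials \cite{Sk1}, and at all non-threshold energies for short-range ones
\cite{Sk2}. We know of no counterpart for $N$-body Stark operators. The inverse
results for Stark operators in \cite{We,AM,VW} use the scattering operator at all
energies. Absence of eigenvalues and time-dependent completeness reappear below
with self-contained proofs, but we do not claim them as new.

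As in \cite{AIIS2}, the theory is reduced to radiation condition bounds, see
Proposition~\ref{prop:rad}. The difficulty for $N$ bodies is that the potential
does not decay along the collision planes. We use a first order observable which
is monotone along the free Stark flow, and whose commutator with the potential
contains only the component of the force along $E$. Proposition~\ref{prop:force}
shows that this force is small on approximate solutions, uniformly in the energy.
Smallness of the force also underlies the Mourre estimates of \cite{Ta,HMS1}.
Coulomb forces are critical for such an estimate, and we treat them by a frequency
localized version of the Morawetz multiplier method, cf.\ \cite{PV}.

Section~\ref{sec:results} contains the assumptions and all the main statements.
In Section~\ref{sec:classical} we collect elementary formulas and find the
monotone observable in classical mechanics. Section~\ref{sec:reduction} derives
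the scattering theory from the resolvent and radiation condition bounds, and
these are proved in Section~\ref{sec:proof}.

\section{Settings and results}\label{sec:results}

\subsection{Settings}

\subsubsection{$N$-body Stark operators}
Let $X$ be a finite-dimensional Euclidean space, and let $\{X^a\}_{a\in\vA}$ be a
finite family of distinct nonzero subspaces which contains $X$ and is closed
under sums. We set $X_a=(X^a)^\perp$ and decompose $x=x^a+x_a$. We write
$b\subset a$ if $X^b\subseteq X^a$, and $X^{a\vee b}=X^a+X^b$. For a unit vector
$E\in X$ let
\[
H=H_0+V;\qquad H_0=\tfrac12p^2-E\cdot x,\quad V=\sum_{a\in\vA}V_a(x^a).
\]
We use the coordinates $x_1=E\cdot x$ and $y=x-x_1E\in Y:=E^\perp$, and put
$p_1=E\cdot p$. The index set splits into
\[
\vA_0=\{a\,|\,E^a=0\},\qquad \vA_1=\{a\,|\,E^a\neq0\}.
\]
In \eqref{eq:particles} the pair $(ij)$ belongs to $\vA_0$ exactly when
$q_i/m_i=q_j/m_j$.

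\begin{cond}\label{cond}
There is $\rho>0$, and for each $a\in\vA$ a finite set $Z_a\subset X^a$, empty if
$\dim X^a\le2$, such that $V_a\in C^1(X^a\setminus Z_a)$ is real-valued and:
\begin{enumerate}
\item $|V_a|^2+|\nabla V_a|\le C|x^a-\zeta|^{-2}$ near each $\zeta\in Z_a$.
\item $V_a\to0$ and $\nabla V_a=\vO(|x^a|^{-1})$ as $|x^a|\to\infty$.
\item If $a\in\vA_1$, then $\nabla V_a=\vO(|x^a|^{-1-\rho})$ as $|x^a|\to\infty$.
\end{enumerate}
\end{cond}

This is assumed throughout. It implies $V_a=\vO(|x^a|^{-\rho})$ for $a\in\vA_1$,
and we call $V$ \emph{short-range} if $\rho>1/2$. The operator $H_0$ is
essentially self-adjoint on $\Cc(X)$ \cite{AvH}. By Lemma~\ref{lem:mor}, $V$ is
$H_0$-bounded with relative bound zero, so $H$ is self-adjoint on $\vD(H_0)$. We
put $R(z)=(H-z)^{-1}$. By Hardy's inequality and elliptic regularity,
$u\in L^2_\loc$ and $(H-z)u\in L^2_\loc$ imply $u\in H^2_\loc$.

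\subsubsection{Besov spaces}
Set
\[
r=(1+|x|^2)^{1/2},\quad f=(2r)^{1/2},\quad \omega=x/r,\quad
\beta=1-E\cdot\omega,\quad P=f^{-1}p .
\]
Along a free orbit $x=t^2E/2+\vO(t)$ we have $f\sim|t|$, $\beta\to0$ and
$P\to\pm E$ as $t\to\pm\infty$. Let $L^2_s=f^{-s}L^2(X)$, and let $1_n$ be the
characteristic function of $\{2^n\le f<2^{n+1}\}$. The spaces $\vB$ and $\vB^*$ of
Agmon--H\"ormander type \cite{AH} are defined by the norms
\[
\norm{\psi}_{\vB}=\sum_{n\ge0}2^{n/2}\norm{1_n\psi},\qquad
\norm{u}_{\vB^*}=\sup_{n\ge0}2^{-n/2}\norm{1_nu},
\]
and $\vB_0^*$ is the closure of $L^2$ in $\vB^*$. For $s>1/2$ one has
$L^2_s\subset\vB$ and $\vB^*\subset L^2_{-s}$. We write $u\equiv u'$ if
$u-u'\in\vB^*_0$. Inner products are linear in the second entry, and
$\inp{T}_u=\inp{u,Tu}$.

\subsubsection{WKB-approximation}
The potentials with $a\in\vA_0$ depend on $y$ only, and we keep them in the
comparison system. Let $\Sigma=L^2(Y)$ and
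\[
h=\tfrac12p_y^2+\sum_{a\in\vA_0}V_a,\qquad I=\sum_{a\in\vA_1}V_a,\qquad
H_1=H-I=\tfrac12p_1^2-x_1+h,
\]
where $h$ is self-adjoint on $H^2(Y)\subset\Sigma$. Fix a real
$\Theta\in C^2([0,\infty))$ with $\Theta'(t)=I(t^2E/2)$ for large $t$. In the
short-range case we require $\Theta(t)\to0$ as $t\to\infty$, and then $\Theta$ may
be dropped from all the results. For $\lambda\in\R$ and $\xi\in\Sigma$ define, with
$t=(2x_1)^{1/2}$,
\begin{equation}\label{eq:WKB}
\phi^\pm_\lambda[\xi]=1_{\{x_1\ge1\}}(2\pi t)^{-1/2}
\e^{\pm\i(t^3/3+\lambda t-\Theta(f)-\pi/4)}\,\e^{\mp\i th}\xi\ \in\vB^* .
\end{equation}

\subsection{Main results}

\subsubsection{Stationary scattering theory}
For a compact interval $\Omega\subset\R$ let
$\Omega_\pm=\{\lambda\pm\i\mu\,|\,\lambda\in\Omega,\ 0<\mu\le1\}$.

\begin{thm}\label{thm:LAP}
The operator $H$ has no eigenvalues, and $\norm{R(z)}_{\vB\to\vB^*}$ is bounded on
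$\Omega_\pm$. For $\psi\in\vB$ the map $z\mapsto R(z)\psi$ extends continuously to
the closure of $\Omega_\pm$, both in $H^1_\loc$ and in the weak-star topology of
$\vB^*$.
\end{thm}

The boundary values are denoted by $R(\lambda\pm\i0)$, and
$\delta(H-\lambda)=(2\pi\i)^{-1}(R(\lambda+\i0)-R(\lambda-\i0))$. The following is
our principal result.

\begin{thm}\label{thm:main}
For every $\lambda\in\R$ the following holds.
\begin{enumerate}
\item For each $\psi\in\vB$ there are unique $\vF^\pm(\lambda)\psi\in\Sigma$ with
\begin{equation}\label{eq:asym}
R(\lambda\pm\i0)\psi\equiv\pm2\pi\i\,\phi^\pm_\lambda[\vF^\pm(\lambda)\psi].
\end{equation}
\item The vectors $\vF^\pm(\lambda)\psi\in\Sigma$ depend continuously on
$(\lambda,\psi)\in\R\times\vB$.
\item $\vF^\pm(\lambda)^*\vF^\pm(\lambda)=\delta(H-\lambda)$.
\item $\vF^\pm(\lambda)$ maps $\vB$ onto $\Sigma$.
\end{enumerate}
Consequently there is a unique unitary operator $S(\lambda)$ on $\Sigma$ with
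$\vF^+(\lambda)=S(\lambda)\vF^-(\lambda)$, and it is strongly continuous in
$\lambda$.
\end{thm}

We call $\vF^\pm(\lambda)$ the \emph{stationary wave operators} and $S(\lambda)$
the \emph{scattering matrix}.

\begin{remark}
If the potentials of $h$ satisfy the hypotheses of Derezi\'nski \cite{De}, as
Coulomb potentials do, then $\Sigma$ is the orthogonal sum of the ranges of the
modified channel wave operators $w^\pm_\alpha$ of $h$ (its eigenvectors being
counted as channels). The operators $(w^+_{\alpha'})^*S(\lambda)w^-_\alpha$ are the
channel scattering matrices. By Theorem~\ref{thm:main} they form a unitary matrix
at every energy. The theorem itself does not require completeness for $h$.
\end{remark}

\subsubsection{Generalized Fourier transforms}
Let $A(s)=2^{1/3}\mathrm{Ai}(-2^{1/3}s)$. By the Airy transform and the spectral
theorem for $h$, the formula
\begin{equation}\label{eq:F1}
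\vF_1(\lambda)\psi=\int_\R A(x_1+\lambda-h)\psi(x_1,\cdot)\,\d x_1
\end{equation}
defines a unitary operator $\vF_1\colon L^2(X)\to L^2(\R,\d\lambda;\Sigma)$. It
takes $H_1$ to the operator $M_\lambda$ of multiplication by $\lambda$.

\begin{thm}\label{thm:fourier}
The maps $\psi\mapsto\vF^\pm(\cdot)\psi$ extend to unitary operators
$\vF^\pm\colon L^2(X)\to L^2(\R,\d\lambda;\Sigma)$ with
$\vF^\pm H=M_\lambda\vF^\pm$. Moreover
\[
W^\pm:=\operatorname*{s-lim}_{t\to\pm\infty}\e^{\i tH}\e^{-\i tH_1\mp\i\Theta(|t|)}
=(\vF^\pm)^*\vF_1,
\]
and so $\vF_1(W^+)^*W^-\vF_1^*=\int^\oplus S(\lambda)\,\d\lambda$.
\end{thm}

The scalar modifier $\Theta$ is the one introduced by Graf \cite{Gr}.

\subsubsection{Generalized eigenfunctions of minimal growth}
Let $\vE_\lambda=\{\phi\in\vB^*\,|\,(H-\lambda)\phi=0\}$.

\begin{thm}\label{thm:eig}
For every $\lambda\in\R$ the following holds.
\begin{enumerate}
\item Any one of $\xi_-\in\Sigma$, $\xi_+\in\Sigma$ and $\phi\in\vE_\lambda$ can be
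prescribed, and then the relation
\begin{equation}\label{eq:eig}
\phi\equiv\phi^+_\lambda[\xi_+]+\phi^-_\lambda[\xi_-]
\end{equation}
holds for exactly one choice of the other two.
\item In that case $\phi=\vF^\pm(\lambda)^*\xi_\pm$, $\xi_+=S(\lambda)\xi_-$ and
$\norm{\xi_\pm}^2=\pi\lim_{T\to\infty}T^{-1}\norm{1_{\{f\le T\}}\phi}^2$.
\item $\vF^\pm(\lambda)^*\colon\Sigma\to\vE_\lambda$ are topological isomorphisms,
$\delta(H-\lambda)\vB=\vE_\lambda$, and $\vE_\lambda\cap\vB_0^*=\{0\}$.
\end{enumerate}
\end{thm}

\subsubsection{Inverse scattering at one energy}

\begin{thm}\label{thm:inverse}
Consider \eqref{eq:particles} with $N\ge3$ and $\nu\ge2$. Suppose that the ratios
$q_j/m_j$ are pairwise distinct and, if $N=3$, different from $\bar q$. Let
$\{V_{ij}\}$ and $\{V'_{ij}\}$ be two short-range families of pair potentials whose
scattering matrices agree at one energy $\lambda\in\R$. Then for each pair $(ij)$
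the two-body Stark scattering operators of $V_{ij}$ and $V_{ij}'$ agree. If the
potentials have no local singularities, then $V_{ij}=V'_{ij}$ for all $i<j$.
\end{thm}

\subsection{Key estimates: Radiation condition bounds}
For $s\ge0$ let
\[
\vQ^\pm_s(u)=\norm{f^{s/2}(P\mp E)u}^2+\norm{f^{s/2}\beta^{1/2}u}^2,
\qquad \vQ_s=\vQ_s^+.
\]

\begin{proposition}\label{prop:rad}
Let $s\in[0,1)$ and let $\Omega$ be a compact interval. There is $C>0$ such that
\[
\vQ^\pm_s(R(z)\psi)\le C\norm{f^{1+s/2}\psi}^2
\]
for all $\psi\in L^2_{1+s/2}$ and all $z$ in the closure of $\Omega_\pm$, where
real $z=\lambda$ stands for $\lambda\pm\i0$.
\end{proposition}

The $N$-body input to its proof is the following bound on
$U=\sum_{a\in\vA_1}|\nabla V_a|$.

\begin{proposition}\label{prop:force}
For each $\epsilon>0$ there is $C>0$ such that
\[
\inp{U}_v\le\epsilon\norm v^2+C\norm{(H-z)v}^2\quad
\text{for all }z\in\C\text{ and }v\in\vD(H).
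\]
\end{proposition}

\begin{remarks}
1) The range $s<1$ cannot be enlarged. Let $V=0$, $\dim X\ge2$ and
$\xi=\vF^+(\lambda)\psi\ne0$. For large $t$ a fixed fraction of the mass of
$\e^{-\i th}\xi$ lies in $\{ct\le|y|\le Ct\}$, and there $f\beta\ge c'f^{-1}$. Hence
$\vQ_1(R(\lambda+\i0)\psi)=\infty$ by \eqref{eq:asym}.

2) Proposition~\ref{prop:force} is a quantum effect. A classical cluster can stay
bound in the field forever, whereas a quantum one dissociates.
\end{remarks}

Since $H$ and $h$ commute with complex conjugation, it suffices to prove all
statements for the upper sign.

\section{Classical mechanics}\label{sec:classical}

\subsection{Elementary formulas}
We have
\begin{equation}\label{eq:grad}
\nabla f=f^{-1}\omega,\qquad \nabla\beta=-2f^{-2}\bigl(E-(1-\beta)\omega\bigr),
\qquad |E-\omega|^2\le2\beta ,
\end{equation}
and each derivative of $f^k$, $\omega$ or $\beta$ gains a factor $f^{-2}$ in the
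estimates.

Fix $\delta_0>0$ so small that $|x^a|\ge c|x|$ for all $a\in\vA_1$ on the convex cone
$\{|y|\le\delta_0x_1\}$. For a large $R_0$ choose a smooth $J$, $0\le J\le1$, which
is supported in this cone and in $\{|x|\ge R_0\}$, equals $1$ where
$|y|\le\delta_0x_1/2$ and $|x|\ge2R_0$, and obeys
$\partial^\alpha J=\vO(r^{-|\alpha|})$. Then
\begin{equation}\label{eq:J}
\begin{gathered}
\beta\ge c\ \text{ on }\supp(1-J);\\
U\le Cf^{-2},\quad |I|\le Cf^{-2\rho},\quad
|I-\Theta'(f)|\le Cf^{-2\rho}\beta^{1/2}\ \text{ on }\supp J .
\end{gathered}
\end{equation}
For the last bound note that $\Theta'(f)=I(rE)$, and apply the mean value theorem
between $x$ and $rE$.

Let $v\in H^2$ have compact support, let $z=\lambda+\i\mu$, and put $\psi=(H-z)v$.
For a symmetric differential operator $M$ of order at most one, a real smooth
vector field $\vartheta$ and a real smooth function $m$,
\begin{align}
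\inp{\i[H,M]}_v&=2\mu\inp{M}_v-2\Im\inp{\psi,Mv},\label{eq:comm}\\
\i[H,\Re(\vartheta\cdot p)]&=p\cdot(\Re\nabla\vartheta)p
-\tfrac14\Delta\operatorname{div}\vartheta+\vartheta\cdot(E-\nabla V),\label{eq:comm2}\\
\inp{p\cdot mp}_v&=\inp{2m(x_1+\lambda-V)+\tfrac12\Delta m}_v+2\Re\inp{mv,\psi},
\label{eq:energy}
\end{align}
and $\i[H,m]=\Re(\nabla m\cdot p)$. These formulas also apply to $v\in H^2_\loc$ when
the coefficients have compact support. The potential $V$ is form-bounded relative
to $p^2$ with bound zero, so \eqref{eq:energy} gives, for $z$ in a bounded set and
$u\in H^2_\loc$,
\begin{equation}\label{eq:cacc}
\norm{1_nPu}\le C\sum_{|k-n|\le1}\bigl(\norm{1_ku}+\norm{1_k(H-z)u}\bigr).
\end{equation}

Fix a smooth non-increasing $\chi$ with $\chi=1$ on $(-\infty,1/2]$, $\chi=0$ on
$[4,\infty)$ and $\chi'<0$ on $[1,2]$. For $T\ge1$ set
\[
\chi_T=\chi(f/T),\qquad \kappa_T=-T^{-1}\chi'(f/T),\qquad
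\Gamma=\omega\cdot P-1=\omega\cdot(P-E)-\beta .
\]
Then $\norm{f^{s/2}\Gamma u}^2\le C\vQ_s(u)$, and $[H,\chi_T]u$ is supported in
$\{T/2\le f\le4T\}$, where it is bounded by $CT^{-1}(|Pu|+|u|)$. If $(H-z)u=\psi$, then
\eqref{eq:comm} with $M=\chi_T$ is the flux identity
\begin{equation}\label{eq:flux}
\inp{\kappa_T}_u+2\mu\inp{\chi_T}_u=2\Im\inp{\psi,\chi_Tu}-\Re\inp{\kappa_Tu,\Gamma u}.
\end{equation}

\subsection{Phase space localization}
In this subsection $P=p/f$ is a vector in $X$, and $P_E=E\cdot P$,
$P_\omega=\omega\cdot P$. For $s\in[0,1)$ and $\epsilon>0$ consider the following
polynomials in $P$:
\begin{align*}
e&=|P|^2-1+\beta,\\
\Phi&=m-P_E,\qquad m=1-(\tfrac12-\epsilon)\beta,\\
D&=1+sP_EP_\omega-(s+1)mP_\omega-(1-2\epsilon)\bigl(P_E-(1-\beta)P_\omega\bigr).
\end{align*}
Along a classical orbit of energy $\lambda$ one has $e=2f^{-2}(\lambda-V)$ and, by
\eqref{eq:grad},
\begin{equation}\label{eq:classical}
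\tfrac{\d}{\d t}\bigl(f^{s+1}\Phi\bigr)=-f^s(D-\partial_1V).
\end{equation}
Only the potentials with $a\in\vA_1$ contribute to $\partial_1V$. The next lemma
says that, apart from this force and lower order terms, $f^{s+1}\Phi$ is
nonnegative and decreasing on the energy shell.

\begin{lemma}\label{lem:classical}
One has $\Phi+e/2\ge0$. For $\epsilon>0$ small, depending on $s$, there are
$c,C>0$ and an affine function $m_0$ of $\beta$ such that for all $x,P\in X$
\[
D+m_0e\ge c\bigl(|P-E|^2+\beta\bigr)-Cf^{-4}(1+|P|^2).
\]
\end{lemma}

\begin{proof}
The first claim follows from
\begin{equation}\label{eq:c1}
1-P_E-\tfrac12\beta+\tfrac12e=\tfrac12|P-E|^2 .
\end{equation}
For the second we may treat $\omega$ as a unit vector, since
$\omega-x/|x|=\vO(f^{-4})$. Write $D=D_0+\epsilon D_1$ with
\begin{align*}
D_0&=s(1-P_E)(1-P_\omega)+(1-s)\bigl(1-P_E-\tfrac12\beta\bigr)
+\tfrac12(1-s)\beta(1-P_\omega),\\
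D_1&=2\bigl(E-(1-\beta)\omega\bigr)\cdot P-(s+1)\beta P_\omega .
\end{align*}
We have $1-P_\omega+e/2=(|P-\omega|^2+\beta)/2\ge0$. The vectors $E+\omega$ and
$E-\omega$ are orthogonal, so that
\[
P_E+P_\omega=(4-2\beta)^{1/2}P_+,\quad P_E-P_\omega=(2\beta)^{1/2}P_-,\quad
\text{where }P_+^2+P_-^2\le|P|^2.
\]
Hence $P_EP_\omega+\beta|P|^2/2\ge P_+^2$, and
\[
(1-P_E)(1-P_\omega)+\tfrac12\beta e\ge1-(4-2\beta)^{1/2}P_++P_+^2
-\tfrac12\beta(1-\beta)\ge\tfrac12\beta^2\ge0.
\]
Together with \eqref{eq:c1} this gives $D_0+m_0e\ge\frac12(1-s)|P-E|^2$ for
$m_0=\frac12s\beta+\frac12(1-s)+\frac14(1-s)\beta$. At $P=E$ the linear function $D_1$
equals $\beta(2+(1-s)(1-\beta))\ge\beta$, and its gradient is $\vO(\beta^{1/2})$. Thus
$D_1\ge\beta/2-C|P-E|^2$, and it remains to take $\epsilon$ small.
\end{proof}

\section{Reduction to radiation condition bounds}\label{sec:reduction}

In this section we take Theorem~\ref{thm:LAP} and Proposition~\ref{prop:rad} for
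granted. They apply also to $H_1$, whose resolvent is denoted by $R_1(z)$. For
$\eta\in\Cc(Y)$ we shall use
\begin{equation}\label{eq:moments}
\norm{p_y\e^{-\i th}\eta}\le C,\qquad \norm{y\,\e^{-\i th}\eta}\le C(1+|t|).
\end{equation}
The first bound is conservation of energy, and the second follows from it by
integrating $\i[h,y^2]=2\Re(y\cdot p_y)$.

\begin{lemma}\label{lem:norm}
One has $\norm{\phi^\pm_\lambda[\xi]}_{\vB^*}\le C\norm\xi$. If
$\phi\equiv\phi^+_\lambda[\xi_+]+\phi^-_\lambda[\xi_-]$, and if
$\kappa\in\Cc([0,\infty))$ or $\kappa=1_{[0,1]}$, then
\[
\lim_{T\to\infty}T^{-1}\inp{\kappa(f/T)}_\phi
=(2\pi)^{-1}\bigl(\norm{\xi_+}^2+\norm{\xi_-}^2\bigr)\int_0^\infty\kappa .
\]
\end{lemma}

\begin{proof}
The bound follows from $t\le f$ and $\d x_1=t\,\d t$. By approximation we may
assume that $\xi_\pm\in\Cc(Y)$, that $\kappa$ is smooth, and that $\phi$ is equal to
$\phi^+_\lambda[\xi_+]+\phi^-_\lambda[\xi_-]$. By \eqref{eq:moments} the region
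$|y|>t^{3/2}$ does not contribute to the limit. In its complement $f-t=\vO(1)$, so we
may replace $f$ by $t$ in $\kappa(f/T)$ and in $\Theta(f)$. The diagonal terms now give
the stated value. The cross term is a constant times
\[
T^{-1}\int_{\sqrt2}^\infty\kappa(t/T)\,\e^{-2\i(t^3/3+\lambda t-\Theta(t))}
\inp{\xi_+,\e^{2\i th}\xi_-}\,\d t ,
\]
which is $\vO(T^{-1})$ by an integration by parts.
\end{proof}

Let $\widetilde\phi^\pm_\lambda[\xi]$ denote \eqref{eq:WKB} with $\Theta=0$.
Lemma~\ref{lem:norm} holds for these functions as well.

\begin{lemma}\label{lem:H1}
The operator $\vF_1(\lambda)$ extends to a bounded map $\vB\to\Sigma$ with dense
range, and $\vF_1(\lambda)\psi$ is jointly continuous in $(\lambda,\psi)$. For
$\psi\in\vB$,
\[
R_1(\lambda+\i0)\psi\equiv2\pi\i\,\widetilde\phi^+_\lambda[\vF_1(\lambda)\psi].
\]
\end{lemma}

\begin{proof}
Consider $\psi=g(x_1)\eta(y)$, where $g\in\Cc(\R)$, $|y|\eta\in\Sigma$, and $\eta$
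has compact spectral support for $h$. Such vectors span a dense subspace of $\vB$.
Indeed, let $\eta_0\in\Cc(Y)$, and let $k\in\Cc(\R)$ with $k(0)=1$. The vectors
$k(h/j)\eta_0$ converge to $\eta_0$ in $\Sigma$. By \eqref{eq:moments} and Fourier
inversion their first moments stay bounded, so they converge also with the weight
$(1+|y|)^{1/2}$.

We have $A=A^++A^-$, where $A^\pm$ are the solutions of $A''=-2sA$ with
\[
A^\pm(s)=(2\pi)^{-1/2}(2s)^{-1/4}\e^{\pm\i((2s)^{3/2}/3-\pi/4)}
\bigl(1+\vO(s^{-3/2})\bigr),\quad s\to\infty .
\]
The kernel of $(\frac12p_1^2-x_1-\lambda-\i0)^{-1}$ is
$2\pi\i A(\min(x_1,x_1')+\lambda)A^+(\max(x_1,x_1')+\lambda)$. By the spectral theorem
for $h$, the function $R_1(\lambda+\i0)\psi$ therefore decays rapidly as
$x_1\to-\infty$, and for large $x_1$ it equals
$2\pi\i A^+(x_1+\lambda-h)\vF_1(\lambda)\psi$. Uniformly for $\lambda'$ in compact sets,
\[
\tfrac13(2x_1+2\lambda')^{3/2}=\tfrac13t^3+\lambda't+\vO(t^{-1}).
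\]
So the asserted asymptotics holds for our $\psi$, with an error in $L^2$. By
Lemma~\ref{lem:norm} and Theorem~\ref{thm:LAP},
$\norm{\vF_1(\lambda)\psi}\le C\norm\psi_\vB$ locally uniformly in $\lambda$. The
asymptotics and the continuity now extend to $\vB$ by density. If $\xi$ is orthogonal
to the range, then $A(x_1+\lambda-h)\xi=0$ for all $x_1$, and so $\xi=0$.
\end{proof}

We compare $H$ and $H_1$ by means of $J_\Theta=J\e^{\i\Theta(f)}$.

\begin{lemma}\label{lem:G}
For $\psi\in L^2_{3/2}$ the $\vB$-valued functions
\[
G(z)\psi=(H_1-z)J_\Theta R(z)\psi,\qquad
\widetilde G(z)\psi=(H-z)J_\Theta^*R_1(z)\psi
\]
extend continuously to the closure of $\Omega_+$. On this closure
\begin{equation}\label{eq:G}
J_\Theta R(z)\psi=R_1(z)G(z)\psi,\qquad
J_\Theta^*R_1(z)\psi=R(z)\widetilde G(z)\psi .
\end{equation}
\end{lemma}

\begin{proof}
With $u=R(z)\psi$ we compute
\[
G(z)\psi=\e^{\i\Theta(f)}\Bigl(J\psi-\i\nabla J\cdot pu+J\Theta'(f)\Gamma u
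+J\bigl(\Theta'(f)-I\bigr)u\Bigr)+\vO(f^{-2})u .
\]
By \eqref{eq:J} the four terms containing $u$ are bounded pointwise by a constant
times
\[
\bigl(f^{-1}+f^{-2\rho}\bigr)\bigl(|(P-E)u|+\beta^{1/2}|u|\bigr)+f^{-2}|u| .
\]
Choose $s\in[0,1)$ with $2\rho+s/2>1/2$. By Proposition~\ref{prop:rad} and
Theorem~\ref{thm:LAP}, $G(z)\psi$ is bounded in $L^2_\sigma$ for
$\sigma=\min(1,2\rho+s/2)>1/2$. It is also continuous in $L^2_\loc$ up to the real
axis, and hence it is so in $\vB$. The formula for $\widetilde G(z)\psi$ is the same
with $u=R_1(z)\psi$, except that $\Theta$ and $I$ change sign. Finally \eqref{eq:G} is
clear for $\Im z>0$, and it extends by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except (4)]
For $\psi\in L^2_{3/2}$ put $u=R(\lambda+\i0)\psi$ and
\begin{equation}\label{eq:Fdef}
\vF^+(\lambda)\psi=\vF_1(\lambda)G(\lambda+\i0)\psi .
\end{equation}
This is continuous in $\lambda$. We have $(1-J)u\in L^2$ by \eqref{eq:J} and
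Proposition~\ref{prop:rad}. Hence $u\equiv\e^{-\i\Theta(f)}J_\Theta u$, and
\eqref{eq:asym} follows from \eqref{eq:G} and Lemma~\ref{lem:H1}. Lemma~\ref{lem:norm}
shows that \eqref{eq:asym} determines $\vF^+(\lambda)\psi$, and that
$\norm{\vF^+(\lambda)\psi}\le C\norm\psi_\vB$ locally uniformly in $\lambda$. So (1) and
(2) follow by density.

Next let $T\to\infty$ in \eqref{eq:flux}, still with $\psi\in L^2_{3/2}$. The last term
tends to zero since $\Gamma u\in L^2$. By Lemma~\ref{lem:norm} we obtain
$2\pi\norm{\vF^+(\lambda)\psi}^2=2\Im\inp{\psi,u}$, which proves (3).

In the same way the second formula of \eqref{eq:G} gives
$\vF^+(\lambda)\widetilde G(\lambda+\i0)\psi=\vF_1(\lambda)\psi$. Thus
$\vF^\pm(\lambda)$ have dense ranges, and by (3) the unitary operator $S(\lambda)$
exists and is unique. Its strong continuity follows from (2) and
\[
\bigl(S(\lambda')-S(\lambda)\bigr)\vF^-(\lambda)
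=S(\lambda')\bigl(\vF^-(\lambda)-\vF^-(\lambda')\bigr)+\vF^+(\lambda')-\vF^+(\lambda).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig} and of Theorem~\ref{thm:main} (4)]
Let $\psi\in\vB$ and $\xi_\pm=\vF^\pm(\lambda)\psi$. Then
$\phi=\delta(H-\lambda)\psi=\vF^\pm(\lambda)^*\xi_\pm$ belongs to $\vE_\lambda$, and it
obeys \eqref{eq:eig} by \eqref{eq:asym}. By density, for every $\xi_+\in\Sigma$ the
function $\phi=\vF^+(\lambda)^*\xi_+$ belongs to $\vE_\lambda$ and obeys
\eqref{eq:eig} with $\xi_-=S(\lambda)^{-1}\xi_+$. Also $\phi=\vF^-(\lambda)^*\xi_-$.
Lemma~\ref{lem:norm} gives the norm formula in (2), and it shows that $\phi$
determines $\xi_\pm$ through \eqref{eq:eig}. In particular $\vF^\pm(\lambda)^*$ are
bounded below. By the closed range theorem $\vF^\pm(\lambda)$ are onto.

It only remains to show that every $\phi\in\vE_\lambda$ is in the range of
$\vF^+(\lambda)^*$. Let $\psi\in\vB$ and $u=R(\lambda+\i0)\psi$. Then
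\[
0=\inp{\phi,(H-\lambda)\chi_Tu}=\inp{\phi,\chi_T\psi}+\inp{\phi,[H,\chi_T]u}.
\]
By \eqref{eq:cacc}, \eqref{eq:asym} and Lemma~\ref{lem:norm},
\[
|\inp{\phi,\psi}|\le C\norm\phi_{\vB^*}\limsup_{T\to\infty}
T^{-1/2}\norm{1_{\{f\le T\}}u}\le C'\norm\phi_{\vB^*}\norm{\vF^+(\lambda)\psi}.
\]
The Riesz theorem yields $\xi\in\Sigma$ with $\phi=\vF^+(\lambda)^*\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
\emph{Step I.} We show that $W^+$ exists. Let $\psi_1=g(x_1)\eta(y)$ with
$g,\eta\in\Cc$, and put $\psi_t=\e^{-\i tH_1}\psi_1$ and $x_t=x-t^2E/2$. By
\eqref{eq:moments} and the explicit motion in $x_1$,
\begin{equation}\label{eq:cook}
\norm{(p-tE)\psi_t}\le C,\qquad \norm{x_t\psi_t}\le Ct\qquad(t\ge1).
\end{equation}
Let $K_t=\chi(|x_t|/(\delta t^2))$, with $\delta>0$ so small that $|x^a|\ge ct^2$ on
$\supp K_t$ for $a\in\vA_1$. Then $(1-K_t)\psi_t\to0$. For large $t$ the derivative of
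$\e^{\i tH-\i\Theta(t)}K_t\psi_t$ has the same norm as
\[
\Bigl(\i K_t\bigl(I-\Theta'(t)\bigr)+\nabla K_t\cdot(p-tE-2t^{-1}x_t)
-\tfrac\i2\Delta K_t\Bigr)\psi_t .
\]
We have $\nabla K_t=\vO(t^{-2})$, and $|I-\Theta'(t)|\le Ct^{-2-2\rho}|x_t|$ on
$\supp K_t$. So this norm is $\vO(t^{-1-2\rho}+t^{-2})$, which is integrable. Thus
$W^+$ exists and is isometric, and $HW^+=W^+H_1$ because $\Theta'\to0$. On
$\{|x_t|\le Rt\}$ we have $J=1$ and $f-t=\vO(R)$ for large $t$. Hence
\eqref{eq:cook} also gives $W^+\psi_1=\lim\e^{\i tH}J_\Theta^*\psi_t$.

\emph{Step II.} By Stone's formula and Theorem~\ref{thm:main} (3), $\vF^+$ is
isometric. Let $\psi\in\Cc(X)$ and $z=\lambda+\i\mu$. We write the last limit as an
Abel limit and apply Plancherel's theorem:
\[
\inp{\psi,W^+\psi_1}=\lim_{\mu\downarrow0}\frac\mu\pi\int_\R
\inp{J_\Theta R(z)\psi,R_1(z)\psi_1}\,\d\lambda .
\]
By the Cauchy--Schwarz inequality and the spectral theorem, the contribution from
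large $|\lambda|$ is small uniformly in $\mu\le1$. By \eqref{eq:G},
\[
\frac\mu\pi\inp{J_\Theta R(z)\psi,R_1(z)\psi_1}
=\frac1{2\pi\i}\inp{G(z)\psi,(R_1(z)-R_1(\bar z))\psi_1}.
\]
This is locally bounded. By \eqref{eq:Fdef} and Theorem~\ref{thm:main} (3) for $H_1$
it converges to $\inp{\vF^+(\lambda)\psi,\vF_1(\lambda)\psi_1}$. Therefore
$W^+=(\vF^+)^*\vF_1$. In particular $(\vF^+)^*$ is isometric too, so $\vF^+$ is
unitary. The remaining assertions follow.
\end{proof}

For the inverse problem we first show that $S(\lambda)$ contains the scattering
matrices of the cluster Hamiltonians $H_a=H_0+\sum_{b\subset a}V_b$, which we denote
by $S_a(\lambda)$. Let $\tau_w$ be translation by $w$, that is,
$\tau_w\phi=\phi(\cdot-w)$.

\begin{lemma}\label{lem:cluster}
Let $V$ be short-range, $a\in\vA$ and $n\in X_a\cap Y$. Suppose that $n^b$ and $E^b$
are linearly independent whenever $b\not\subset a$ and $V_b\ne0$. Then for each
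$\lambda$
\[
S_a(\lambda)=\operatorname*{s-lim}_{\ell\to\infty}\tau_{-\ell n}S(\lambda)\tau_{\ell n}.
\]
\end{lemma}

\begin{proof}
By the hypothesis $H$ and $H_a$ have the same operator $h$, and both $h$ and $H_a$
commute with $\tau=\tau_{\ell n}$. Let $\psi\in\Cc(X)$ and
$\phi=\delta(H_a-\lambda)\psi$, and let $\xi_\pm$ be its data \eqref{eq:eig} relative
to $H_a$. The vectors $\xi_-$ so obtained are dense in $\Sigma$. By
Proposition~\ref{prop:rad} for $H_a$, both $\beta^{1/2}\phi$ and $\beta^{1/2}P\phi$ are
in $L^2$.

For $\ell\ge1$ put
\[
J_\ell=\chi\bigl(\delta^{-2}|y|^2/(|x|^2+\ell^2)\bigr),\qquad f_\ell=(|x|+\ell)^{1/2}.
\]
Linear independence gives $|x_1E^b+\ell n^b|\ge c(|x_1|+\ell)$ for the relevant $b$.
So for $\delta$ small $|(x+\ell n)^b|\ge c'f_\ell^2$ on $\supp J_\ell$. On
$\supp(1-J_\ell)$ we have $\beta\ge c''$, uniformly in $\ell$. Consequently
$\psi_\ell=(H-\lambda)\tau J_\ell\phi$ obeys, for large $\ell$,
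\[
|\tau^{-1}\psi_\ell|\le Cf_\ell^{-1}\beta^{1/2}\bigl(|P\phi|+|\phi|\bigr)
+Cf_\ell^{-2\rho}|\phi| .
\]
Choose $\sigma\in(1/2,1)$ with $\sigma-2\rho<-1/2$. Both $f(x)$ and $f(x+\ell n)$ are
bounded by $Cf_\ell$, so dominated convergence gives $\norm{f^\sigma\psi_\ell}\to0$.
Hence $\psi_\ell\to0$ in $\vB$.

Now $\tau J_\ell\phi\equiv\tau\phi\equiv\phi_\lambda^+[\tau\xi_+]+\phi_\lambda^-[\tau\xi_-]$.
The function $\tau J_\ell\phi-R(\lambda+\i0)\psi_\ell$ belongs to $\vE_\lambda$. By
\eqref{eq:asym} and Theorem~\ref{thm:eig},
\[
S(\lambda)\tau\xi_-=\tau\xi_+-2\pi\i\,\vF^+(\lambda)\psi_\ell .
\]
Since $\xi_+=S_a(\lambda)\xi_-$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
All pairs belong to $\vA_1$, so $h=p_y^2/2$ and $H_1=H_0$. Fix a pair $a=(ij)$ and a
nonzero $\mathbf n\in\R^\nu$ orthogonal to $\mathbf E$. Let
$n=(c_1\mathbf n,\dots,c_N\mathbf n)$, where $\sum m_kc_k=0$, and where $c_i=c_j$ is
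the only coincidence among the $c_k$. Then $n\in X_a\cap Y$. For any other pair $b$,
the vectors $n^b$ and $E^b$ correspond to nonzero multiples of $\mathbf n$ and
$\mathbf E$. By Lemma~\ref{lem:cluster}, $S(\lambda)$ determines $S_a(\lambda)$.

The scattering operator of $(H_a,H_0)$ is $\mathcal S^a\otimes1$ on
$L^2(X^a)\otimes L^2(X_a)$, where $\mathcal S^a$ is the two-body Stark scattering
operator. It commutes with $\tau_w$ for $w\in X_a$. The assumption on the charges
ensures that the $N-1$ clusters of $a$ do not all have the same ratio of charge to
mass, which means $E_a\ne0$. So for each $\sigma\in\R$ there is $w\in X_a$ of the form
$w=\sigma E+w'$ with $w'\in Y$. By \eqref{eq:F1},
$\vF_1(\lambda)\tau_w=\tau_{w'}\vF_1(\lambda+\sigma)$. Theorem~\ref{thm:fourier} for
$H_a$ then gives
\[
S_a(\lambda+\sigma)=\tau_{-w'}S_a(\lambda)\tau_{w'},
\]
first for almost every $\lambda$, and then for all $\lambda$ by strong continuity.
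Thus $S_a$ is determined at all energies, and so is $\mathcal S^a$.

For the last assertion we quote Adachi and Maehara \cite{AM}. In dimension
$\nu\ge2$, the two-body Stark scattering operator determines the potential within the
class of real $C^1$ functions with
$|\partial^\alpha V(\mathbf x)|\le C(1+|\mathbf x|)^{-\rho-|\alpha|}$ for $|\alpha|\le1$
and some $\rho>1/2$.
\end{proof}

\section{Proof of radiation condition bounds}\label{sec:proof}

This section is independent of Section~\ref{sec:reduction}. Since
$\norm{(H-\Re z)v}\le\norm{(H-z)v}$, the bounds of Lemmas~\ref{lem:mor} and
\ref{lem:force}, stated for all real $\lambda$, hold with $\lambda$ replaced by any
$z\in\C$.

\subsection{Preliminaries}
We measure the singularities by the norm
\[
\tn v=\norm v+\sum_{\dim X^a\ge3}\ \sup_{\zeta\in X^a}\norm{|x^a-\zeta|^{-1}v}.
\]
It is translation invariant, and bounded multiplication operators and convolutions
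with $L^1$ kernels are bounded for it. By Condition~\ref{cond},
\begin{equation}\label{eq:tn}
\norm{Vv}\le C\tn v,\qquad
\sum_a\int|\nabla V_a((x+w)^a)|\,|v'||v|\,\d x\le C\tn{v'}\,\tn v\quad(w\in X).
\end{equation}
Given $a$, take a real $\varphi\in\Cc(X^a)$, supported in $\{1/2\le|\eta|\le2\}$, with
$\sum_{k\in2^{\mathbb Z}}\varphi(\eta/k)=1$ for $\eta\ne0$. For dyadic $k,K\ge1$ put
$\Pi_k=\varphi(p^a/k)$ and $\Pi_{\ge K}=\sum_{k\ge K}\Pi_k$.

\begin{lemma}\label{lem:mor}
There is $C>0$ such that for all $\lambda\in\R$ and $v\in\vD(H)$, with
$g=(H-\lambda)v$,
\begin{equation}\label{eq:S}
\tn v^2\le C\bigl(\norm v\norm g+\norm v^2\bigr).
\end{equation}
Moreover, with $B_K=\norm v\norm g+K^{-1}\tn v^2$, one has for $R\ge1$ and
$\zeta\in X^a$
\begin{align}
\norm{1_{\{|x^a|\le R\}}\Pi_{\ge K}v}^2&\le CRB_K,\label{eq:hf1}\\
\norm{|x^a-\zeta|^{-1}\Pi_{\ge K}v}^2&\le CB_K\qquad\text{if }\dim X^a\ge3.\label{eq:hf2}
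\end{align}
\end{lemma}

\begin{proof}
We first let $v\in\Cc(X)$. Put $d=\dim X^a$. Let $\Pi=\pi(p^a/k)$, where $\pi$ is one
of the symbols $\pi_i(\eta)=\eta_i|\eta|^{-2}\varphi(\eta)$, and let $u=\Pi v$. We use the
multiplier
\[
M=\Re(\nabla\varpi\cdot p),\qquad \varpi=(\ell^2+|x^a-\zeta|^2)^{1/2},
\]
where $\ell\ge1/k$ if $d\ge3$, and $\ell\ge1$ otherwise. The Hessian of $\varpi$ on
$X^a$ is at least $c\ell^{-1}1_{\{|x^a-\zeta|\le\ell\}}$. If $d\ge3$, then
\[
-\Delta^2\varpi=(d-1)(d-3)\varpi^{-3}+6(d-3)\ell^2\varpi^{-5}+15\ell^4\varpi^{-7}\ge0,
\]
and otherwise $\Delta^2\varpi$ is uniformly bounded. By \eqref{eq:comm},
\eqref{eq:comm2} and \eqref{eq:tn},
\[
\ell^{-1}\norm{1_{\{|x^a-\zeta|\le\ell\}}p^au}^2
\le C\bigl(|\inp{\Pi g+[H,\Pi]v,Mu}|+\tn v^2\bigr).
\]
Since $|\nabla\varpi|\le1$ and $|\Delta\varpi|\le Ck$, we have $\norm{Mu}\le Ck\norm u$ and
$\tn{Mu}\le Ck\tn v$. The operator $\Pi$ is an integral of translations $\tau_w$ against
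a kernel whose first absolute moment is $\vO(1/k)$. By \eqref{eq:tn} and the
fundamental theorem of calculus,
$|\inp{[V-E\cdot x,\tau_w]v,v'}|\le C|w|\,\tn v\,\tn{v'}$. Hence
$|\inp{[H,\Pi]v,Mu}|\le C\tn v^2$.

Let $\widehat\Pi_k=1_{\{k/2\le|p^a|\le2k\}}$, and set
\[
b_k^2=\norm{\widehat\Pi_kv}\norm{\widehat\Pi_kg}+k^{-1}\tn v^2,\qquad
\text{so that }\sum_{k\ge K}b_k^2\le CB_K .
\]
As $\Pi_k=k^{-1}\sum_ip^a_i\pi_i(p^a/k)$, we have proved
\begin{equation}\label{eq:ball}
\norm{1_{\{|x^a-\zeta|\le\ell\}}\Pi_kv}^2\le C\ell k^{-1}b_k^2 .
\end{equation}
Summation over $k\ge K$, with $\ell=R$ and $\zeta=0$, gives \eqref{eq:hf1}.

Now let $d\ge3$. The function $\Pi_kv$ is reproduced by convolution in $x^a$ with a
Schwartz kernel at scale $1/k$. Since \eqref{eq:ball} with $\ell=1/k$ holds for all
$\zeta$, we get $\norm{\Pi_kv(x^a,\cdot)}_{L^2(X_a)}^2\le Ck^{d-2}b_k^2$ for all $x^a$. We
use this for $\ell\le1/k$ and \eqref{eq:ball} for $\ell\ge1/k$, and obtain for every
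$\ell>0$
\[
\ell^{-1}\norm{1_{\{|x^a-\zeta|\le\ell\}}\Pi_kv}
\le C\min\bigl(\ell k,(\ell k)^{-1}\bigr)^{1/2}b_k .
\]
Sum over $k\ge K$, square, and sum over $\ell\in2^{\mathbb Z}$. Schur's test gives
\eqref{eq:hf2}.

By Hardy's inequality $\norm{|x^a-\zeta|^{-1}(1-\Pi_{\ge K})v}\le CK\norm v$. Hence
$\tn v^2\le C(B_K+K^2\norm v^2)$, and \eqref{eq:S} follows by fixing $K$ large. For
$V=0$ the bound \eqref{eq:S} shows that any potential obeying Condition~\ref{cond} is
$H_0$-bounded with relative bound zero. So $\Cc(X)$ is a core for $H$, and all the
bounds extend to $\vD(H)$.
\end{proof}

\subsection{The force between the particles}
For $a\in\vA_1$ the subsystem Hamiltonian
\[
H^a=\tfrac12(p^a)^2-E^a\cdot x^a+\sum_{b\subset a}V_b\quad\text{on }L^2(X^a)
\]
is, after a scaling, an operator of the class under consideration.

\begin{lemma}\label{lem:force}
Suppose that $H^a$ has no eigenvalues for any $a\in\vA_1$ with $X^a\ne X$. Then for
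each $\epsilon>0$ there is $C>0$ such that for all $\lambda\in\R$ and $v\in\vD(H)$
\[
\inp U_v\le\epsilon\norm v^2+C\norm{(H-\lambda)v}^2+C\norm{1_{\{|x|\le C\}}v}^2 .
\]
If also $H$ has no eigenvalues, the last term can be omitted.
\end{lemma}

\begin{proof}
Suppose the bound fails. In view of \eqref{eq:tn} and \eqref{eq:S} there are
$\lambda_j\in\R$ and normalized $v_j\in\Cc(X)$ such that
\[
\inp U_{v_j}\ge\epsilon,\qquad (H-\lambda_j)v_j\to0,\qquad \sup_j\tn{v_j}<\infty .
\]
In the first case we also have $v_j\to0$ in $L^2_\loc$. We claim that, along a
subsequence,
\begin{equation}\label{eq:claim}
1_{\{|x^a|\le R\}}v_j\to0\quad\text{for all }R\text{ and all }a\in\vA_1 .
\end{equation}
We use downward induction on $\dim X^a$. In the first case the claim is already known
for $X^a=X$. So we may assume that $H^a$ has no eigenvalues, and that
\eqref{eq:claim} holds for all strictly larger subspaces.

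Operators on $L^2(X^a)$ act on $L^2(X)=L^2(X^a)\otimes L^2(X_a)$ through the first
factor. By weak-star compactness we may assume that
$\inp T_{v_j}\to\operatorname{Tr}(\varrho T)$ for all compact $T$ on $L^2(X^a)$, where
$\varrho\ge0$ is of trace class. Let $T=\inp{\varphi',\cdot}\varphi$ with
$\varphi,\varphi'\in\Cc(X^a)$. Then $\inp{[H,T]}_{v_j}\to0$, and
\[
[H,T]=[H^a,T]+\sum_{b\not\subset a}[V_b,T].
\]
The operator $[H_0,T]$ is bounded, and $(H_0-\lambda_j)v_j$ is bounded by
\eqref{eq:tn}. So \eqref{eq:S} for $H_0$ shows that $\tn{Tv_j}$, and hence
$\norm{V_bTv_j}$, is bounded. Consider $\inp{v_j,V_bTv_j}$ for $b\not\subset a$. The
integrand is supported where $x^a$ is bounded. The part $|x^b|>R$ is small for $R$
large. On the remaining part $x^{a\vee b}$ is bounded, so there $v_j\to0$ by the
induction hypothesis. The same applies to $T^*$, and therefore
$\inp{[V_b,T]}_{v_j}\to0$. We conclude that $\operatorname{Tr}(\varrho[H^a,T])=0$, that is,
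\[
\inp{\varphi',\varrho H^a\varphi}=\inp{H^a\varphi',\varrho\varphi}.
\]
Since $\Cc(X^a)$ is a core, $\varrho$ commutes with $H^a$. An eigenspace of $\varrho$
for a positive eigenvalue would be finite-dimensional and would reduce $H^a$. Hence
$\varrho=0$, which means that $Tv_j\to0$ for every compact $T$ on $L^2(X^a)$. We apply
this to $T=1_{\{|x^a|\le R\}}(1-\Pi_{\ge K})$. By \eqref{eq:hf1},
\[
\limsup_j\norm{1_{\{|x^a|\le R\}}v_j}^2\le CR/K\quad\text{for all }K .
\]
This proves \eqref{eq:claim}.

By \eqref{eq:claim}, $Tv_j\to0$ for every $a\in\vA_1$ and every compact $T$ on
$L^2(X^a)$. For $\zeta\in Z_a$ the operator
$1_{\{|x^a|\le R\}}|x^a-\zeta|^{-1}(1-\Pi_{\ge K})$ is Hilbert--Schmidt. Combining
this with \eqref{eq:hf2} and letting $K\to\infty$, we get
$1_{\{|x^a|\le R\}}|x^a-\zeta|^{-1}v_j\to0$. Since $\nabla V_a$ vanishes at infinity,
it follows that $\inp U_{v_j}\to0$. This is a contradiction.
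\end{proof}

\subsection{Absence of eigenvalues}
The next lemma, together with Lemma~\ref{lem:force}, proves
Proposition~\ref{prop:force}. Results of this kind are known
\cite{Si,Ta,HMS1}. We include a proof for our class of potentials, whose first step
adapts the method of Froese and Herbst \cite{FH}.

\begin{lemma}\label{lem:noev}
The operator $H$ has no eigenvalues.
\end{lemma}

\begin{proof}
By induction on $\dim X$ we may use the first part of Lemma~\ref{lem:force}. Let
$u\in\vD(H)$ and $Hu=\lambda u$. By \eqref{eq:cacc}, $Pu\in L^2$.

\emph{Step I.} We show that $\e^{\alpha r}u\in L^2$ for every $\alpha>0$. Suppose not,
and fix such an $\alpha$. For $L\ge1$ put
\[
m=(1+r/L)^{-1},\quad F=\alpha rm,\quad q=\alpha m/r,\quad
v=v_L=\e^Fu/\norm{\e^Fu}.
\]
Then $\nabla F=qmx$, and $F\uparrow\alpha r$ as $L\to\infty$. Hence $v\to0$ in
$H^1_\loc$. We have
\[
(H-\lambda-W)v=-\i D_Fv;\qquad W=\tfrac12|\nabla F|^2,\quad D_F=\Re(\nabla F\cdot p).
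\]
For $M=p_1$ and for $M=\Re(mx\cdot p)$ this gives
\begin{equation}\label{eq:FH}
\inp{\i[H-W,M]}_v=-2\Re\inp{D_Fv,Mv}.
\end{equation}
To justify \eqref{eq:FH}, apply \eqref{eq:comm} to $\chi_Tv$ with $L$ fixed. The
functions $F$ and $mx$ are bounded, and $\nabla(mx)=\vO(r^{-1})$,
$\nabla F=\vO(r^{-2})$. So all terms converge as $T\to\infty$, and by \eqref{eq:cacc}
the cut-off errors are bounded by $C\norm{1_{\{f\ge T/8\}}u}^2\to0$. Below all constants
are independent of $L$.

First take $M=\Re(mx\cdot p)$. Since $D_F=qM-\frac\i2mx\cdot\nabla q$,
\[
\Re\inp{D_Fv,Mv}=\norm{q^{1/2}Mv}^2-\tfrac14\inp{(mx\cdot\nabla)^2q}_v .
\]
The matrix $\nabla(mx)$ is bounded below by $m^2\ge0$. The functions
$\Delta\operatorname{div}(mx)$, $x\cdot\nabla W$ and $(mx\cdot\nabla)^2q$ are uniformly
bounded, and $\inp{|x\cdot\nabla V|}_v\le C\tn v^2$ by Condition~\ref{cond}. Thus
\eqref{eq:FH} and \eqref{eq:comm2} give
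\[
\inp{mx_1}_v+2\norm{q^{1/2}Mv}^2\le C\tn v^2 .
\]
We have $\Re\inp{mv,-\i D_Fv}=\frac12\inp{\nabla F\cdot\nabla m}_v=\vO(1)$. So
\eqref{eq:energy} gives $\norm{m^{1/2}pv}^2\le2\inp{mx_1}_v+C\tn v^2$. Finally
$\tn v^2\le C(1+\norm{q^{1/2}Mv})$ by \eqref{eq:S}. Altogether,
\[
\norm{m^{1/2}pv}+\norm{q^{1/2}Mv}\le C .
\]
Now $m^{-1/2}D_Fv=(\alpha/r)^{1/2}q^{1/2}Mv+\vO(r^{-1})v$. Since $v\to0$ in $H^1_\loc$,
it follows that $\norm{m^{-1/2}D_Fv}\to0$ as $L\to\infty$.

Next take $M=p_1$ in \eqref{eq:FH}. The right-hand side is bounded by
$2\norm{m^{-1/2}D_Fv}\norm{m^{1/2}pv}\to0$. The left-hand side is
$\inp{1-\partial_1V+\partial_1W}_v$, where $\partial_1W=\vO(r^{-1})$. Hence
\begin{equation}\label{eq:contra}
\liminf_{L\to\infty}\inp U_v\ge1 .
\end{equation}
On the other hand, take a finite smooth partition $\sum_j\theta_j^2=1$ of $[0,1]$ with
supports of length at most $\delta$. Since $W=\frac12\alpha^2m^4+\vO(r^{-2})$, there are
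constants $W_j$ with $|W-W_j|\le C(\delta+r^{-2})$ on $\supp\theta_j(m)$. Also
$|\nabla m|\le m^2/L$ and $|\Delta m|\le C/L$. Therefore
\[
\limsup_{L\to\infty}\sum_j\norm{(H-\lambda-W_j)\theta_j(m)v}^2\le C\delta^2 .
\]
We apply Lemma~\ref{lem:force} with $\epsilon=1/2$ to each $\theta_j(m)v$ and sum. This
gives $\limsup\inp U_v\le1/2+C'\delta^2$, which contradicts \eqref{eq:contra} for small
$\delta$.

\emph{Step II.} Let now $v=\e^{\alpha x_1}u$ and $\lambda'=\lambda+\alpha^2/2$. By Step~I
and \eqref{eq:cacc}, $v$ and $pv$ decay exponentially in the $L^2$ sense. We have
$(H_0-\lambda'+\i\alpha p_1)v=-Vv$. Since $\i[H_0,p_1]=1$, taking norms gives
\[
\norm{(H_0-\lambda')v}^2+\alpha^2\norm{p_1v}^2+\alpha\norm v^2=\norm{Vv}^2
\le\norm{(H_0-\lambda')v}^2+C\norm v^2 .
\]
The inequality is \eqref{eq:S} for $H_0$, so $C$ does not depend on $\alpha$. For
$\alpha>C$ we get $v=0$.
\end{proof}

\subsection{Commutator estimates}
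We now quantize \eqref{eq:classical}.

\begin{lemma}\label{lem:apriori}
Let $s\in[0,1)$. There is $C>0$ such that for all $z\in\Omega_+$,
$\psi\in L^2_{1+s/2}$ and $u=R(z)\psi$
\begin{equation}\label{eq:apriori}
\vQ_s(u)\le C\bigl(\norm{f^{1+s/2}\psi}^2+\norm{f^{s/2-1}u}^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step I.} We first consider $v\in H^2$ of compact support and put $\psi=(H-z)v$,
$z=\lambda+\i\mu$. Denote by $\mathcal R$ the bracket in \eqref{eq:apriori}, with $u$
replaced by $v$. By \eqref{eq:cacc} and \eqref{eq:S}, and since
$\mu\norm v^2=-\Im\inp{v,\psi}$,
\begin{equation}\label{eq:adm}
\norm{f^{s/2-1}Pv}^2+\tn{f^{s/2-1}v}^2+\mu\tn v^2\le C\mathcal R .
\end{equation}
To a real polynomial $q=\sum A_{ij}P_iP_j+\sum B_iP_i+C_0$ with $x$-dependent
coefficients we associate the form
\[
[q]_k=\Re\int f^k\Bigl(\sum A_{ij}\overline{P_iv}\,P_jv+\sum B_i\bar v\,P_iv
+C_0|v|^2\Bigr)\d x .
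\]
If $q\ge0$ for all real $P$, then the integrand is nonnegative. For $m_0$ affine in
$\beta$, the identity \eqref{eq:energy} with the weight $m_0f^{k-2}$ reads
\[
[m_0e]_k=\inp{2m_0f^{k-2}(\lambda-V)+\tfrac12\Delta(m_0f^{k-2})}_v
+2\Re\inp{m_0f^{k-2}v,\psi}.
\]
Since $s\le1$, it follows from \eqref{eq:adm} that
$|[m_0e]_s|+\mu|[e]_{s+1}|\le C\mathcal R$. Lemma~\ref{lem:classical} therefore gives
\begin{equation}\label{eq:lower}
[D]_s+2\mu[\Phi]_{s+1}\ge c\vQ_s(v)-C\mathcal R .
\end{equation}

Let $M=f^{s+1}m-\Re(f^sp_1)$, with $m$ as in the definition of $\Phi$. Then
$\inp M_v=[\Phi]_{s+1}$. By \eqref{eq:comm}, \eqref{eq:comm2} and \eqref{eq:grad} we
have the exact identity
\begin{equation}\label{eq:exact}
[D]_s+2\mu[\Phi]_{s+1}=\inp{f^s\partial_1V}_v+\tfrac14\inp{\Delta\partial_1f^s}_v
+2\Im\inp{\psi,Mv}.
\end{equation}
The middle term is $\vO(\mathcal R)$. Moreover
\[
Mv=-f^{s+1}\bigl(E\cdot(P-E)+(\tfrac12-\epsilon)\beta\bigr)v+\vO(f^{s-2})v ,
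\]
so the last term is bounded by $C\mathcal R^{1/2}\vQ_s(v)^{1/2}+C\mathcal R$.

It remains to bound the force. Put $v'=(1-J)f^{s/2}v$. By \eqref{eq:J},
\[
|\inp{f^s\partial_1V}_v|\le C\mathcal R+2\inp U_{v'},\qquad \norm{v'}^2\le C\vQ_s(v).
\]
The commutator $[H,(1-J)f^{s/2}]v$ is bounded pointwise by
$Cf^{s/2-1}(|Pv|+|v|)$. Hence $\norm{(H-z)v'}^2\le C\mathcal R$ by \eqref{eq:adm}. For
any $\epsilon'>0$, Proposition~\ref{prop:force} now gives
\[
|\inp{f^s\partial_1V}_v|\le\epsilon'\vQ_s(v)+C_{\epsilon'}\mathcal R .
\]
With \eqref{eq:lower} and \eqref{eq:exact} this proves $\vQ_s(v)\le C\mathcal R$.

\emph{Step II.} Let $u=R(z)\psi$, so that $u,Pu\in L^2$. The vectors
$(H-z)\chi_Tf^{s/2}u$ are bounded in $L^2$ uniformly in $T$. Since $\mu>0$, it follows
that $f^{s/2}u\in L^2$. Then $f^{1+s/2}[H,\chi_T]u\to0$ by \eqref{eq:cacc}. We apply
Step~I to $v=\chi_Tu$ and let $T\to\infty$.
\end{proof}

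\subsection{Theorem~\ref{thm:LAP} and Proposition~\ref{prop:rad} finalized}
Let $u\in H^2_\loc$ and $(H-z)u=\psi$ with $\Im z\ge0$. By \eqref{eq:flux} with $T=2^n$
and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:shell}
\norm{1_nu}^2\le C2^n|\inp{\psi,\chi_{2^n}u}|
+C\norm{1_{\{2^{n-1}\le f\le2^{n+2}\}}\Gamma u}^2 .
\end{equation}
If $\psi=0$ and $\vQ_0(u)<\infty$, we can sum over $n$ and get $u\in L^2$. By
Lemma~\ref{lem:noev} we thus have the uniqueness statement
\begin{equation}\label{eq:unique}
(H-\lambda)u=0,\quad \vQ_0(u)<\infty\qquad\Longrightarrow\qquad u=0 .
\end{equation}

Now let $z\in\Omega_+$, $\psi\in L^2_1$ and $u=R(z)\psi$. By \eqref{eq:shell} and
Lemma~\ref{lem:apriori} with $s=0$,
\[
\norm u_{\vB^*}^2+\vQ_0(u)\le C\bigl(\norm{f\psi}^2+\norm{f^{-1}u}^2\bigr).
\]
We have $\norm{f^{-1}u}^2\le\norm{1_{\{f\le R\}}u}^2+CR^{-1}\norm u_{\vB^*}^2$. So for a
fixed large $R$ we may replace $f^{-1}u$ by $1_{\{f\le R\}}u$ in the last estimate. We
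claim that in fact
\begin{equation}\label{eq:basic}
\norm u_{\vB^*}^2+\vQ_0(u)\le C\norm{f\psi}^2 .
\end{equation}
Otherwise there are $z_j\in\Omega_+$ and $u_j=R(z_j)\psi_j$ with $\norm{f\psi_j}\to0$
and $\norm{1_{\{f\le R\}}u_j}=1$. Necessarily $\Im z_j\to0$. The $u_j$ are bounded in
$\vB^*$, and hence in $H^2_\loc$. Along a subsequence $z_j\to\lambda$ and $u_j\to u\ne0$
in $H^1_\loc$. Then $(H-\lambda)u=0$, and $\vQ_0(u)<\infty$ by Fatou's lemma. This
contradicts \eqref{eq:unique}.

Next suppose $\psi=1_k\psi$. By \eqref{eq:shell} and \eqref{eq:basic},
\[
\norm{1_nu}^2\le C2^n\norm\psi\norm{1_ku}+C2^{2k}\norm\psi^2 .
\]
For $n=k$ this gives $\norm{1_ku}\le C2^k\norm\psi$. Inserting this bound, we obtain
\[
\norm{1_nR(z)1_k}\le C2^{(n+k)/2}\quad\text{for }n\ge k .
\]
By complex conjugation the same holds for $R(\bar z)=R(z)^*$. Taking adjoints, we get
the bound for all $n$ and $k$. This is the uniform bound $\vB\to\vB^*$.

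For $\psi\in L^2_1$, the family $R(z)\psi$ is relatively compact in $H^1_\loc$. Its
limit points as $z\to\lambda$ solve $(H-\lambda)u=\psi$ and have $\vQ_0(u)<\infty$. By
\eqref{eq:unique} there is only one such point. So $R(z)\psi$ extends continuously to
the closure of $\Omega_+$ in $H^1_\loc$, and by boundedness also in the weak-star
topology. By density and \eqref{eq:cacc} the same holds for all $\psi\in\vB$. This
proves Theorem~\ref{thm:LAP}.

Finally, for $s<1$ we have $\norm{f^{s/2-1}u}\le C\norm u_{\vB^*}\le C'\norm{f\psi}$.
Hence Lemma~\ref{lem:apriori} gives Proposition~\ref{prop:rad} for $z\in\Omega_+$, and
Fatou's lemma gives it for $z=\lambda+\i0$. \qed

\end{document}
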